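# Hodge numbers of del Pezzo transitions from one Lefschetz pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. and M. Kapustka computed the change of Hodge numbers when a smooth del Pezzo surface of degree at least 5 in a Calabi–Yau threefold is primitively contracted and the result is smoothed. We give a short proof that computes no deformation space and uses no classification of threefolds. One vanishing lemma closes up the Milnor fibre to a projective threefold. The change of $h^{1,2}$ is then the rank of the vanishing cycles of a Lefschetz pencil on that threefold.

## 1. The theorem and earlier proofs

We work over $\mathbb C$. Let $X$ be a smooth projective threefold with $K_X=0$ and $H^1(\mathcal O_X)=0$. Let $\pi\colon X\to Y$ be a morphism onto a normal projective variety that contracts a smooth del Pezzo surface $E$ to a point $P$ and is an isomorphism elsewhere. Assume that $\pi$ is *primitive*:
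$$\dim\operatorname{Pic}(Y)_{\mathbb Q}=\dim\operatorname{Pic}(X)_{\mathbb Q}-1.$$

A *smoothing* of $Y$ is a flat proper family over a small disc $\Delta$ with $Y_0=Y$ and $Y_t$ smooth for $t\ne0$. Its total space may be singular. The $Y_t$ are again projective Calabi–Yau threefolds. Indeed, $Y$ has rational Gorenstein singularities, so $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$, and hence an ample line bundle and a trivialization of $\omega_Y$ extend to the family.

**Theorem** ([KK, Theorem 3.3 and Proposition 3.1]). *Suppose that $r=K_E^2\ge5$. For every smoothing of $Y$ and $t\neq0$, we have $h^{1,1}(Y_t)=h^{1,1}(X)-1$ and*
$$
h^{1,2}(Y_t)-h^{1,2}(X)=
\begin{cases}
4 & r=5,\\
1\text{ or }2 & r=6,\\
1 & r=7,8.
\end{cases}
$$

### Earlier proofs

There are two known routes.

The first computes the components of the Kuranishi space of $Y$. The proof in [KK] combines three inputs: Gross's obstruction theory for singular Calabi–Yau threefolds [Gr], Altmann's versal deformations of toric singularities [A] for $r=6,7,8$, and the Pfaffian structure theorem for $r=5$. Namikawa [N] had treated $r=6$. Wuebben [W2] has recently proved a more general dimension formula, using the same explicit local deformation spaces and a $T^1$-lifting theorem.

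The second route is topological, and is the shorter one. Rossi [R] relates the Betti numbers of a transition to those of the Milnor fibre. The Milnor fibres are identified case by case: one lists the local smoothing components and matches each with an explicit del Pezzo threefold. See [Gr, §5.5], [KP, Proposition 3.5], [W1, §2] and [W2]. Lee, Wang and Wang [LWW] obtain semistable models of these transitions using the Fujita–Iskovskikh classification of del Pezzo threefolds.

### What is new

The statement is known; the contribution is the proof. It uses none of the following:

- Altmann's theory or the Pfaffian structure theorem;
- deformation theory of Calabi–Yau varieties;
- the classification of del Pezzo threefolds.

An arbitrary smoothing is treated directly, and the Milnor fibre is never identified. Sections 3–5 apply to all $r\ge5$ at once. The numbers come from the list of roots in $\operatorname{Pic}E$, with one intersection number needed in degree 5. The proof also shows that $Y$ has no smoothing when $E$ is $\mathbb P^2$ or $\mathbb F_1$. We do not reprove Gross's existence theorem for smoothings, or the description of the Kuranishi space that [KK] obtain along the way.

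Several ideas are borrowed. Studying a Milnor fibre by deforming a projective cone goes back to Pinkham [P] and Wahl [Wa]. Grauert's criterion is applied to these singularities in [Gr]. The link with root systems appears in [MS], [KuP], [Lv] and [W1]. In particular, Lvovski [Lv] studies the vanishing cycles of del Pezzo threefolds as roots.

Section 7 is independent of the rest. It derives the double-cover examples of [KK] from a single equation.

## 2. Standard facts

Cohomology has rational coefficients unless stated otherwise, and $\chi$ is the topological Euler characteristic. Besides Kodaira and Serre vanishing, we use the following.

**(A) Del Pezzo surfaces** [D, Chapter 8]. A smooth del Pezzo surface $S$ of degree $r\ge5$ is $\mathbb P^1\times\mathbb P^1$ or the blow-up of $9-r$ points of $\mathbb P^2$, no three collinear. Its anticanonical model in $\mathbb P^r$ is arithmetically Cohen–Macaulay. Also $H^1(T_S)=0$, since at most four such points impose independent conditions on the vector fields of $\mathbb P^2$.

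A *root* is a class $\delta\in\operatorname{Pic}S$ with $\delta^2=-2$ and $\delta\cdot K_S=0$. In the usual basis $\ell,e_1,\dots,e_{9-r}$, the roots are:

| $S$ | roots |
|---|---|
| $\mathbb P^2$, $\mathbb F_1$ | none |
| $\mathbb P^1\times\mathbb P^1$ | $\pm$ the difference of the two rulings |
| $r=7$ | $\pm(e_1-e_2)$ |
| $r=6$ | the $e_i-e_j$ ($i\neq j$), and $\pm(\ell-e_1-e_2-e_3)$ |
| $r=5$ | the $c_i-c_j$ ($i\ne j$) |

In the last row, $c_i=\ell-e_i$ for $i\le4$ and $c_5=2\ell-e_1-\dots-e_4$ are the five pencils of conics. They satisfy $c_i^2=0$, and $c_i\cdot c_j=1$ for $i\neq j$.

**(B) Grauert's criterion** [G1, §4]. Let $E$ be a smooth compact divisor in a complex manifold, with normal bundle $\mathcal N$ such that $\mathcal N^{-1}$ is ample. Suppose that $H^1(\mathcal N^{-k})=H^1(T_E\otimes\mathcal N^{-k})=0$ for all $k\ge1$. Then a neighbourhood of $E$ is isomorphic to a neighbourhood of the zero section of $\mathcal N$.

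**(C) Globalizing a deformation** (cf. [Wa, Proposition 6.4]). Let $Z$ be a projective variety with one singular point $P$ and with $H^2(T_Z)=0$. Then every one-parameter deformation of the germ $(Z,P)$ is induced, over a smaller disc, by a deformation of $Z$.

We recall the reason. To lift a deformation across a small extension of Artin rings, take the prescribed lift near $P$ and trivial lifts on smooth Stein charts covering the rest. The overlaps are smooth and Stein, so the gluing maps lift. Their failure to satisfy the cocycle condition is a class in $H^2(T_Z)=0$. Hence the map between the semiuniversal base spaces of $Z$ and $(Z,P)$, which exist by [G2], is smooth. So arcs lift.

**(D) Lefschetz theory** [V, Chapters 1–3]. Let $S$ be a smooth hyperplane section of a smooth projective threefold $V$. Then $b_1(V)=b_1(S)$, and $H^2(V,\mathbb Z)\to H^2(S,\mathbb Z)$ is injective with torsion-free cokernel.

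A general pencil of hyperplane sections containing $S$ has a smooth base curve, and each singular member has exactly one node. These members give vanishing cycles $\delta_1,\dots,\delta_N\in H^2(S,\mathbb Z)$ with $\delta_i^2=-2$. The $\delta_i$ span the orthogonal complement of $H^2(V)$ in $H^2(S)$. Any two are conjugate, up to sign, under the group $\Gamma$ generated by the reflections $x\mapsto x+(x\cdot\delta_i)\delta_i$.

## 3. A vanishing lemma

**Lemma 1.** *Let $W$ be a projective threefold. Let $S\subset W$ be an ample Cartier divisor that is a smooth del Pezzo surface of degree at least 5, with $S|_S=-K_S$. Write $(k)$ for the twist by $kS$. Then*
$$H^1(\mathcal O_S(k))=H^1(T_S(k))=0\quad\text{for all }k\ge0, \tag{1}$$
$$H^2(\mathcal O_W)=H^2(T_W)=H^2(\Omega^1_W)=0. \tag{2}$$

*Proof.* The first group in (1) vanishes by Kodaira's theorem. The second vanishes for $k=0$ by (A). Let $C\in|-K_S|$ be a smooth elliptic curve. For $k\ge1$, the bundle $T_S(k)|_C$ is an extension of $\mathcal O_C(k+1)$ by $\mathcal O_C(k)$. Both have positive degree, so $H^1(T_S(k)|_C)=0$. Thus $H^1(T_S(k-1))\to H^1(T_S(k))$ is onto, and (1) follows by induction.

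The threefold $W$ is smooth along $S$, and $\Omega^1_S\cong T_S(-1)$. So there are exact sequences
$$0\to T_S(k)\to T_W(k)|_S\to\mathcal O_S(k+1)\to0,$$
$$0\to\mathcal O_S(k-1)\to\Omega^1_W(k)|_S\to T_S(k-1)\to0.$$
Let $\mathcal F$ be $\mathcal O_W$, $T_W$ or $\Omega^1_W$. By (1), $H^1(\mathcal F(k)|_S)=0$ for $k\ge1$. Therefore
$$H^2(\mathcal F)\hookrightarrow H^2(\mathcal F(1))\hookrightarrow H^2(\mathcal F(2))\hookrightarrow\cdots,$$
and Serre vanishing gives (2). ∎

## 4. Closing up the Milnor fibre

Fix a smoothing of $Y$. Let $Z\subset\mathbb P^{r+1}$ be the projective cone over the anticanonical model of $E$.

By adjunction, the normal bundle of $E$ in $X$ is $K_E$. By (1), applied to the section at infinity $E\subset Z$, criterion (B) holds. Contracting the zero section of $K_E$ gives the affine cone over $E$. So the germ $(Y,P)$ is isomorphic to the germ of $Z$ at its vertex, which we also call $P$.

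Lemma 1 gives $H^2(T_Z)=0$. By (C), there is a deformation $\{Z_t\}$ of $Z$ that agrees near $P$ with the given family $\{Y_t\}$.

The bundle $\mathcal O_Z(1)$ extends to this deformation because $H^2(\mathcal O_Z)=0$. Its sections extend because $H^1(\mathcal O_Z(1))=0$, the cone $Z$ being arithmetically Cohen–Macaulay. So we may assume that $Z_t\subset\mathbb P^{r+1}$.

Choose a small closed ball $B$ about $P$, in a local embedding common to both families. Then $Y\cap B$ is a topological cone over the link $L=Y\cap\partial B$; see [Lo, Chapter 2]. Fix $t\ne0$, small compared with $B$, and put
$$V=Z_t,\qquad M=Y_t\cap B=Z_t\cap B .$$
The threefold $V$ is smooth: inside $B$ it agrees with $Y_t$, and outside $B$ the central fibre is smooth.

The hyperplane at infinity cuts $V$ in a surface $S$ disjoint from $M$. This surface is a small deformation of $E$. Since $\omega_E(1)$ is trivial and $H^1(\mathcal O_E)=0$, the bundle $\omega_S(1)$ is trivial. Thus $S$ is a del Pezzo surface of degree $r$, and Lemma 1 applies to $(V,S)$.

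By Ehresmann's theorem, both families are differentiably trivial outside $\operatorname{int}B$. Hence
$$Y_t=U\cup_LM,\qquad V=U'\cup_LM, \tag{3}$$
where
$$U\cong Y\setminus\operatorname{int}B\simeq X\setminus E,\qquad U'\cong Z\setminus\operatorname{int}B\simeq Z\setminus\{P\}\simeq E.$$
The link $L$ is homotopy equivalent to the circle bundle of $K_E$. So $H^1(L)=0$ and $\chi(L)=0$.

## 5. Comparing $Y_t$ with $V$

Put $n=b_2(S)-b_2(V)$. By (D), $n\geq 0$ is the rank of the span of the vanishing cycles.

We have $b_1(V)=0$ by (D), and $h^{1,2}(V)=0$ by Lemma 1. Also $h^{3,0}(V)=0$, because $K_V\cdot S^2=-2r<0$. Thus $\chi(V)=2+2b_2(V)$. Since $\chi(S)=2+b_2(S)$, we get
$$2\chi(S)-\chi(V)=2n+2. \tag{4}$$

**Proposition 2.** *We have $h^{1,1}(Y_t)=h^{1,1}(X)-1$ and $h^{1,2}(Y_t)=h^{1,2}(X)+n$.*

*Proof.* Since $H^1(L)=0$, the Mayer–Vietoris sequence gives
$$H^2(Y_t)=\{(u,m)\in H^2(U)\oplus H^2(M): u|_L=m|_L\}.$$

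*The map $H^2(U)\to H^2(L)$ is zero.* Since $H^1(E)=0$, the Gysin sequence gives $H^2(U)=H^2(X)/\mathbb Q[E]$. Since $H^2(\mathcal O_X)=0$ and $E|_E=K_E\ne0$, primitivity gives
$$H^2(X)=\operatorname{Pic}(X)_{\mathbb Q}=\pi^*\operatorname{Pic}(Y)_{\mathbb Q}\oplus\mathbb Q[E].$$
So every class in $H^2(U)$ comes from $Y$. It therefore vanishes on $L$, which lies in the contractible set $Y\cap B$.

*The map $H^2(M)\to H^2(L)$ is injective.* Suppose $m|_L=0$. Then $m$ and $0\in H^2(U')$ glue to a class on $V$. This class vanishes on $S\subset U'$, so it is zero by (D). Hence $m=0$.

It follows that $H^2(Y_t)\cong H^2(U)$, which has dimension $b_2(X)-1$. This is the first formula.

By (3), $\chi(Y_t)=\chi(X)-\chi(E)+\chi(M)$ and $\chi(V)=\chi(E)+\chi(M)$. Subtracting, and using $\chi(E)=\chi(S)$ and (4), we obtain
$$\chi(Y_t)-\chi(X)=\chi(V)-2\chi(S)=-2n-2.$$
A Calabi–Yau threefold has $\chi=2(h^{1,1}-h^{1,2})$, so the second formula follows. ∎

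## 6. The pencil

It remains to find $n$. Take a Lefschetz pencil on $V$ containing $S$, with $N$ singular members. Its base curve is elliptic, so blowing it up does not change $\chi(V)$. Each node lowers the Euler characteristic of a fibre by one. Hence $\chi(V)=2\chi(S)-N$, and (4) gives
$$N=2n+2>0.$$
So there is at least one vanishing cycle. Every vanishing cycle is a root, because $K_S$ is the restriction of a class on $V$. We now read the table in (A).

**Degrees $r\ge7$.** The surfaces $\mathbb P^2$ and $\mathbb F_1$ have no roots, so for them no smoothing exists. The other surfaces have one root up to sign, so $n=1$.

**Degree 6.** The roots form two mutually orthogonal systems, of ranks 2 and 1. Reflections in roots preserve each system. By conjugacy, all vanishing cycles lie in the same system. So $n$ is 1 or 2.

**Degree 5.** Form a graph on $\{1,\dots,5\}$ by joining $i$ and $j$ when $\pm(c_i-c_j)$ is a vanishing cycle. If the graph is connected, then $n=4$. Suppose that it is not.

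The reflection in $c_i-c_j$ exchanges $c_i$ and $c_j$ and fixes the other three classes. So $\Gamma$ preserves each connected component. By conjugacy, all edges lie in one component, and therefore some vertex is isolated. The corresponding conic class $c$ is orthogonal to all vanishing cycles. By (D), it is the restriction of an integral class on $V$. Since $H^2(\mathcal O_V)=0$, we have $c=D_1|_S$ for a divisor $D_1$ on $V$.

Put $D_2=S-D_1$ and $c'=D_2|_S=-K_S-c$. The class $c'$ is $\ell$ or has the form $2\ell-e_i-e_j-e_k$. Both $|c|$ and $|c'|$ are base point free with smooth connected general member, and
$$c^2=0,\qquad c\cdot c'=2,\qquad c'^2=1.$$

We claim that $D_1$ and $D_2$ are nef. For $k\ge1$, the class $(kS-D_i)|_S$ is $c'-(k-1)K_S$ or $c-(k-1)K_S$. It is very ample if $k\geq2$, so in all cases it contains a smooth connected curve $C$. As $H^1(\mathcal O_S)=0$, we have $H^1(\mathcal O_S(-C))=0$. Hence the map
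$$H^1(\mathcal O_V(D_i-(k+1)S))\to H^1(\mathcal O_V(D_i-kS))$$
is onto for every $k\ge1$. These groups vanish for large $k$, by Serre duality and Serre vanishing. So $H^1(\mathcal O_V(D_i-S))=0$, and every section of $D_i|_S$ extends to $V$. The base locus of $|D_i|$ then misses the ample divisor $S$, so it is finite. This proves the claim.

Nef divisors have nonnegative cubes, so
$$0\le D_1^3+D_2^3=S\cdot(D_1^2-D_1D_2+D_2^2)=0-2+1=-1.$$
This contradiction shows that $n=4$.

With Proposition 2, this proves the theorem for small $t\neq0$. It then holds for all $t\ne0$, since the smooth fibres are diffeomorphic. ∎

## 7. Complement: the double-cover examples

Section 4 of [KK] constructs primitive contractions from double covers and identifies their images by Hilbert series arguments. One can instead write the image down. The substitution $y=w/f$ below is an unprojection in the sense of Kustin–Miller and Reid.

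Let $F$ be a smooth Fano threefold with $\operatorname{Pic}F=\mathbb ZH$ and $-K_F=(a+b)H$, where $a,b\ge1$. Put $R=\bigoplus_{k\ge0}H^0(F,kH)$. Choose $f\in R_a$ and $g\in R_{a+2b}$ whose zero sets are smooth and meet transversally.

Let $X$ be the blow-up of the double cover $w^2=fg$ along its singular curve. Let $E,G\subset X$ be the reduced strict transforms of $\{f=0\}$ and $\{g=0\}$. Then $E\cong\{f=0\}$ is a del Pezzo surface with $-K_E=bH|_E$.

**Proposition 3.** *The threefold $X$ is Calabi–Yau of Picard number 2, and $E$ is contracted by a primitive contraction*
$$X\to Y=\operatorname{Proj}R[y]/(fy^2-g),\qquad\deg y=b.$$
*The divisor $G$ is the pull-back of $\{y=0\}$.*

*Proof.* Let $\mathbf P=\mathbb P_F(\mathcal O\oplus\mathcal O(bH))$, with tautological class $\xi$ and fibre coordinates $u\in H^0(\xi)$ and $v\in H^0(\xi-bH)$. The hypersurface $fu^2=gv^2$ maps to the double cover by $w=fu/v=gv/u$. This map is an isomorphism away from $f=g=0$. Near that curve, $g=fu^2$ and $f=gv^2$ are the two standard charts of the blow-up of $w^2=fg$. So the hypersurface is $X$, with $E=\{v=0\}$ and $G=\{u=0\}$.

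Its class is $2\xi+aH=-K_{\mathbf P}$, which is ample. By adjunction and the Lefschetz theorem, $X$ is Calabi–Yau of Picard number 2.

Setting $y=u/v$ defines the morphism from $\mathbf P$ to the cone $\operatorname{Proj}R[y]$ that contracts $\{v=0\}$ to the vertex. It maps $X$ onto $Y$, contracts $E$, and is an isomorphism elsewhere. The ring $R$ is Cohen–Macaulay by Kodaira vanishing. Hence $Y$ is Cohen–Macaulay and smooth outside one point, so it is normal. Finally, $\operatorname{Pic}(Y)_{\mathbb Q}$ pulls back to a nonzero subspace of $\operatorname{Pic}(X)_{\mathbb Q}$ not containing $E$. So the contraction is primitive. ∎

For $F=\mathbb P^3$ and $a=1,2$, we obtain primitive contractions of $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. For $a=b=1$, the image $Y$ is a cubic section of the cone over $F$. The five threefolds $F$ used in [KK] then give the list of [KK, Theorem 4.5]:

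| $K_E^2$ | $F$ | $Y$ |
|---|---|---|
| 1 | $F_6\subset\mathbb P(1^3,2,3)$ | $Y_6\subset\mathbb P(1^4,2)$ |
| 2 | $F_4\subset\mathbb P(1^4,2)$ | $Y_{3,4}\subset\mathbb P(1^5,2)$ |
| 3 | $F_3\subset\mathbb P^4$ | $Y_{3,3}\subset\mathbb P^5$ |
| 4 | $F_{2,2}\subset\mathbb P^5$ | $Y_{2,2,3}\subset\mathbb P^6$ |
| 5 | $\operatorname{Gr}(2,5)\cap\mathbb P^6$ | five Pfaffian quadrics and a cubic in $\mathbb P^7$ |

In the first row $g$ is general, so the cubic eliminates the variable of weight 3. The resulting sextic misses the singular point of $\mathbb P(1^4,2)$, so $\mathcal O_Y(3)$ is very ample. In the second row $\mathcal O_Y(2)$ is very ample, and in the others $\mathcal O_Y(1)$ is. The contraction is therefore given by $|3G|$, $|2G|$ and $|G|$ respectively.

In the last row the Pfaffian fourfold is the cone over $F$. The phrase "linear section of the Grassmannian" in [KK] should be read as allowing this cone.
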